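# A short proof of decoupling for configuration spaces with summable labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatto showed that the moduli space of surfaces carrying particles with partially summable labels has, in a range of degrees, the homology of a product. One factor is the moduli space of surfaces, and the other is a space of discs with particles in $\mathbb R^\infty$. We give a short proof which removes the labels at the outset. For $n$ particles, what remains of the disc model is equivalent to the space of $n$ embedded discs, and the theorem reduces to Harer stability for closing boundary components. The argument also covers closed surfaces and gives surjectivity in one further degree.

## 1. Introduction

A *labelled configuration* on a surface $F$ is a finite set of particles, each carrying an element of a pointed space $(P,0)$, where a particle labelled by $0$ may be erased. Suppose that $P$ is a *framed partial $2$-monoid*, so that it has partially defined sums indexed by infinitesimal configurations in the plane. Then particles may also collide and add their labels. The resulting space $C_\Sigma(F;P)$ was constructed by Salvatore [Sa].

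Let $F=F_{g,b}$ be a compact connected oriented surface of genus $g$ with $b$ boundary components. Let $G=\mathrm{Diff}_\partial(F)$ be its group of orientation-preserving diffeomorphisms which are the identity near the boundary. The Borel construction $C_\Sigma(F;P)/\!\!/G$ is a moduli space of surfaces with particles.

For $n$ unlabelled particles which cannot collide, Bödigheimer and Tillmann [BT] found that the corresponding moduli space has the stable homology of $BG\times B(\Sigma_n\wr SO(2))$. Bonatto [B] extended this *decoupling* to summable labels. Her statement uses a semi-simplicial space $D_\Sigma(F;P)_\bullet$ of configurations surrounded by nested systems of discs, and its analogue $D^2_\Sigma(\mathbb R^\infty;P)_\bullet$ for $2$-discs in $\mathbb R^\infty$. The decoupling map records the surface in one factor, and the discs with their contents in the other.

**Theorem A (Decoupling Theorem).** *Let $P$ be a good framed partial $2$-monoid with unit, and let $g,b\ge0$.*

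*(a) Forgetting the discs is a weak equivalence*
$$|D_\Sigma(F;P)_\bullet|/\!\!/G\longrightarrow C_\Sigma(F;P)/\!\!/G.$$

*(b) The decoupling map*
$$|D_\Sigma(F;P)_\bullet|/\!\!/G\longrightarrow BG\times|D^2_\Sigma(\mathbb R^\infty;P)_\bullet|$$
*is an isomorphism on integral homology in degrees $\le\frac23g$, and a surjection in the next degree.*

This is the main theorem of [B] (Theorem F there), with the case $b=0$ and the surjectivity added. Our conventions on goodness and on the topology of the disc models are those used in her proof. They are spelled out in Sections 3.1 and 4.1.

### 1.1. Removing the labels

The proof in [B] first establishes a decoupling theorem for non-summable labels, using two applications of Zeeman's comparison theorem and a filtration. It transfers that theorem to each simplicial degree through two comparisons with tubular configuration spaces [MT], and then applies a further spectral sequence. Part (a) is treated separately, using a theorem on topological flag complexes [GRW].

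We obtain both parts from one computation. Each space in Theorem A is a tensor product $R\otimes P$, where $R=(R_n)$ is a module over the Fulton–MacPherson operad that does not involve $P$. A cell induction shows that it is enough to compare the spaces $R_n$. For the disc model in $M=F$ or $M=\mathbb R^\infty$, a straight-line homotopy gives
$$R_n\simeq\mathrm{Emb}\big(\textstyle\coprod_n\mathbb R^2,M\big).$$
Part (a) then says that embedded discs are determined up to homotopy by their framed centres. Part (b) becomes Harer's theorem for $B\mathrm{Diff}_\partial(F_{g,b+n})\to B\mathrm{Diff}_\partial(F_{g,b})$. No earlier decoupling theorem is used, and neither are the results of [MT] or [GRW].

The tools have precedents. Reducing decoupling to the closing of boundary components is the idea of [BT]. The filtration by number of particles is Salvatore's, and the straight-line homotopy is the extra degeneracy of a bar construction [M]. The cell induction is an instance of the homotopy invariance of tensor products with cofibrant modules; see [F], and [Tu] for Fulton–MacPherson modules.

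The closest work in spirit is that of Kranhold [K], which builds on the arity-wise comparisons of [Ti, BBPTY]. For a bar-construction model of factorisation homology, he splits the group completion and deduces the homology in a range for connected algebras. The contribution here is to recognise Bonatto's own spaces as tensor products and to compute their modules. This treats her map directly, at finite genus and with no connectivity assumption on $P$.

### 1.2. Outline of the paper

Section 2 collects the standard results we need. Section 3 recalls summable labels and shows how to remove them. Section 4 computes the disc model without labels and proves Theorem A.

## 2. Preliminaries

This section fixes notation and records some formal properties of maps, followed by the form of Harer's theorem that we use.

Spaces are compactly generated, and cofibrations are closed Hurewicz cofibrations. We write
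$$\Gamma=\mathrm{GL}_2^+(\mathbb R),\qquad\Gamma_n=\Sigma_n\wr\Gamma,\qquad\mathbf n=\{1,\dots,n\}\times\mathbb R^2,$$
and call the components of $\mathbf n$ *discs*. Embedding spaces carry the weak $C^\infty$ topology, with $\mathrm{Emb}(-,\mathbb R^\infty)=\operatorname{colim}_N\mathrm{Emb}(-,\mathbb R^N)$. Embeddings into a surface preserve orientation and land in its interior. As in [B], we take the universal bundle $EG=\mathrm{Emb}(F,\mathbb R^\infty)\to BG=EG/G$, and put $X/\!\!/G=EG\times_GX$.

### 2.1. Two classes of maps

A map $f$ is *homologically $m$-connected* if its relative integral homology $H_i(f)$ vanishes for $i\le m$. Throughout, $\mathcal W$ denotes either the class of weak equivalences or, for a fixed $m$, the class of homologically $m$-connected maps.

Call an $H$-space $X$ *principal* if $X\to X/H$ is a numerable principal bundle. An $H$-space with an equivariant map to a principal one is itself principal.

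We use Dold's theorem that cofibrations are local [D]. It says that a cofibration restricts to a cofibration over any cozero set, and that a closed inclusion is a cofibration if it is one over each member of a numerable open cover.

**Lemma 2.1.**

1. *The class $\mathcal W$ is closed under composition, products with a fixed space, homotopy pushouts, and sequential colimits along cofibrations.*
2. *If an equivariant map of principal $H$-spaces is in $\mathcal W$, so is the map of orbit spaces.*
3. *If $X$ is a principal $H$-space and the inclusion of an invariant subspace $A$ is a cofibration, so is $A/H\subset X/H$.*

*Proof.* Statement (1) is standard for weak equivalences. For homology it follows from the sequence of a triple, the Künneth and Mayer–Vietoris theorems, and compactness.

For (2), the orbit spaces fibre up to homotopy over $BH$, with the given map $f$ on fibres. Use the long exact homotopy sequences, or the relative Serre spectral sequence with $E^2_{s,t}=H_s(BH;H_t(f))$.

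For (3), over a trivialising cozero set the pair $(X/H,A/H)$ is a retract of the restriction of $(X,A)$. Now apply Dold's theorem. ∎

### 2.2. Harer stability

The one deep input is Harer's theorem [H], in the range due to Boldsen [Bo] and Randal-Williams.

**Theorem 2.2** ([RW, Section 1.3(iii)])**.** *For $g,b\ge0$, the map $B\mathrm{Diff}_\partial(F_{g,b+1})\to B\mathrm{Diff}_\partial(F_{g,b})$ given by gluing in a disc is an isomorphism on $H_i$ for $3i\le2g$, and a surjection for $3i\le2g+3$.*

The cited statement is phrased for mapping class groups, which makes a difference only when $b=0$ and $g\le1$. In those cases the assertion concerns only $H_0$ and surjectivity on $H_1$. It holds because every mapping class has a representative fixing a disc.

**Corollary 2.3.** *Put $m=\lfloor2g/3\rfloor+1$. For every $n\ge0$, the map*
$$\mathrm{Emb}(\mathbf n,F)/\!\!/G\longrightarrow BG\times\mathrm{Emb}(\mathbf n,\mathbb R^\infty),\qquad[f,e]\longmapsto([f],f\circ e),$$
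*is homologically $m$-connected.*

*Proof.* Fix an embedding $e_0\colon\mathbf n\to\mathbb R^3$. The homotopy $e\mapsto((1-t)e,te_0)$ contracts $\mathrm{Emb}(\mathbf n,\mathbb R^N)$ inside $\mathrm{Emb}(\mathbf n,\mathbb R^{N+3})$. So $\mathrm{Emb}(\mathbf n,\mathbb R^\infty)$ is weakly contractible, and it suffices to consider the projection to $BG$.

Restriction to the closed unit discs is a $G$-equivariant weak equivalence $\mathrm{Emb}(\mathbf n,F)\to\mathrm{Emb}(\coprod_nD^2,F)$. By the disc theorem and isotopy extension [P], $G$ acts transitively on the target, with local sections. The stabiliser is equivalent to $\mathrm{Diff}_\partial(F_{g,b+n})$. The projection is therefore equivalent to $B\mathrm{Diff}_\partial(F_{g,b+n})\to BG$, which is a composite of $n$ maps as in Theorem 2.2. ∎

## 3. Configuration Spaces with Partially Summable Labels

Here we recall how $C_\Sigma$ is obtained from a module over an operad. We then prove that maps between such spaces can be studied before any labels are attached.

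### 3.1. Fulton–MacPherson spaces and summable labels

We recall the following from [Sa, Sections 2 and 4]; see also [Si]. For an oriented surface $U$, let $K(U)_n$ be the Fulton–MacPherson space of $n$ ordered particles in the interior of $U$, each with an oriented frame. It is a manifold with corners with a free and proper action of $\Gamma_n$, and it is functorial for embeddings. Its interior consists of the configurations whose particles have distinct positions. A general point consists of distinct positions, each occupied by an infinitesimal cluster of particles.

Taking centres and derivatives gives a natural weak equivalence
$$J\colon\mathrm{Emb}(\mathbf n,U)\xrightarrow{\ \simeq\ }K(U)_n.\tag{3.1}$$
Indeed, $J$ is the usual equivalence onto the framed configuration space, followed by the inclusion of the interior.

The *clusters* of size $n$ form the subspace $\mathcal F(n)\subset K(\mathbb R^2)_n$ where all particles lie at the origin. These spaces form an operad, with $\mathcal F(0)=*$ and $\mathcal F(1)=\Gamma$. The sequence $K(U)$ is a right $\mathcal F$-module: the composite $r\circ(c_1,\dots,c_j)$ replaces the $i$th particle of $r$ by the cluster $c_i$, using its frame. Inserting the empty cluster deletes the particle. We use this language for any right module $R$.

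A framed partial $2$-monoid with unit is a partial $\mathcal F$-algebra $P$, and its unit $0$ is the sum of the empty cluster. If $P$ comes with an action of all of $\mathrm{GL}_2(\mathbb R)$, restricting to $\Gamma$ changes none of the spaces considered here.

The *tensor product* $R\otimes P$ is the quotient of $\coprod_nR_n\times_{\Sigma_n}P^n$ by the relations
$$\big(r\circ(c_1,\dots,c_j);a_1,\dots,a_j\big)\sim\big(r;c_1(a_1),\dots,c_j(a_j)\big),\tag{3.2}$$
where $a_i$ is a tuple of labels whose sum $c_i(a_i)$ is defined. By definition,
$$C_\Sigma(U;P)=K(U)\otimes P.$$

As in [B], partial monoids are assumed to be *good*. This refers to Salvatore's cofibration conditions on the unit and the summable tuples [Sa, Propositions 4.13 and 4.15]. We understand the term to include the following property, which is the only one we use:

> The empty configuration is a non-degenerate base point of $C_\Sigma(\mathbb R^2;P)$.

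The proof in [B, Section 4.3] relies on the same property, since it uses this space, there called $\mathcal Z_0$, as a well-pointed space of labels.

The completion $\hat P=\mathcal F\otimes P$ is an algebra in which all sums are defined. Associativity of the tensor product gives $C_\Sigma(U;P)\cong C_\Sigma(U;\hat P)$, naturally in $U$ [Sa, Propositions 1.8 and 1.11]. Moreover, $\hat P$ is a retract of $C_\Sigma(\mathbb R^2;P)$ [Sa, Proposition 4.16], so it is well-pointed. The spaces in Theorem A depend on $P$ only through the functor $C_\Sigma(-;P)$. **From now on we therefore assume that $P$ is a well-pointed $\mathcal F$-algebra with all sums defined.**

### 3.2. Comparing tensor products

Let $\lambda$ be a partition of $\{1,\dots,n\}$ into $j$ non-empty blocks, ordered by their least elements. Let $\mathcal F_\lambda$ be the space of choices of one cluster on each block, such that the first particle of each cluster has the standard frame. Every non-empty cluster is uniquely a $\Gamma$-translate of one satisfying this condition. For a right module $R$, insertion gives maps
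$$\iota_\lambda\colon R_j\times\mathcal F_\lambda\longrightarrow R_n.$$
Let $\partial R_n$ be the union of their images for $j<n$. We call the remaining points of $R_n$ *interior*.

**Definition 3.1.** A right module $R$ is *cellular* if the following hold for all $n$.

1. $R_n$ is a principal $\Gamma_n$-space.
2. The inclusion $\partial R_n\subset R_n$ is a cofibration, and each $\iota_\lambda$ is a closed embedding.
3. Each point of $R_n$ equals $\iota_\lambda(r,c)$ for exactly one triple $(\lambda,r,c)$ with $r$ interior. Deleting a particle from an interior point gives an interior point.

The module $K(U)$ is cellular. The maps $\iota_\lambda$ are inclusions of closed faces, $\partial K(U)_n$ is the boundary of the manifold with corners, and the partition in (3) groups the particles by position.

**Proposition 3.2.** *Let $R\to R'$ be a map of cellular modules such that every $R_n\to R'_n$ is in $\mathcal W$. Then $R\otimes P\to R'\otimes P$ is in $\mathcal W$.*

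*Proof.* We begin with the boundaries. Filter $\partial R_n$ by the number $j<n$ of blocks. By associativity, $\iota_\lambda$ sends $\partial R_j\times\mathcal F_\lambda$ into stage $j-1$. By (2) and (3), stage $j$ is thus obtained from stage $j-1$ by attaching the finitely many pairs
$$(R_j,\partial R_j)\times\mathcal F_\lambda.$$
Lemma 2.1(1) and induction on $n$ show that every $\partial R_n\to\partial R'_n$ is in $\mathcal W$.

Next we describe $R\otimes P$. Given a point of $R_n\times P^n$, decompose its first coordinate as in (3), sum the labels in each cluster, and delete the particles whose resulting label is $0$. This gives a *normal form*: an interior point of some $R_j$ with non-zero labels, well defined up to $\Gamma_j$. The two sides of (3.2) have the same normal form, by (3) and the associativity of sums in $P$. So two points are equivalent exactly when their normal forms agree.

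Let $X^n$ be the quotient of $\coprod_{j\le n}R_j\times P^j$ by this relation, so that $R\otimes P=\operatorname{colim}X^n$. Let $V_n\subset P^n$ consist of the tuples with some entry equal to $0$. The points of $R_n\times P^n$ which are not in normal form make up
$$L_n=(\partial R_n\times P^n)\cup_{\partial R_n\times V_n}(R_n\times V_n).$$
Reduction defines a map $L_n\to X^{n-1}$. It is continuous because $L_n$ is a finite union of closed sets, on each of which it either sums the clusters of a fixed partition or deletes a fixed particle. Hence
$$X^n=X^{n-1}\cup_{L_n/\Gamma_n}(R_n\times P^n)/\Gamma_n.\tag{3.3}$$
The pair $(R_n\times P^n,L_n)$ is the product of the cofibrations $(R_n,\partial R_n)$ and $(P,0)^n$. By Lemma 2.1(3), the pushout (3.3) is therefore taken along a cofibration.

By the first paragraph and Lemma 2.1(1), the maps $L_n\to L'_n$ and $R_n\times P^n\to R'_n\times P^n$ are in $\mathcal W$. By Lemma 2.1(2), so are their quotients by $\Gamma_n$. Induction using (3.3), followed by passage to the colimit, finishes the proof. ∎

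## 4. Decoupling the Disc Models

We now recall the disc models and write them as tensor products of cellular modules. We then determine the homotopy types of those modules and deduce Theorem A. Throughout, $M$ is either $F$ or $\mathbb R^\infty$.

### 4.1. Disc models with and without labels

**Definition 4.1** ([B, Section 4.2])**.** The space $D(M)_p$ is the quotient of the space of chains of embeddings
$$M\xleftarrow{\ e\ }\mathbf k_0\xleftarrow{\ u_1\ }\mathbf k_1\longleftarrow\cdots\xleftarrow{\ u_p\ }\mathbf k_p,\tag{4.1}$$
together with a configuration $\xi\in C_\Sigma(\mathbf k_p;P)$, by two relations:

- each $\mathbf k_i$ may be reparametrised by $\Gamma_{k_i}$;
- a disc containing no particle of $\xi$ may be discarded, along with the discs inside it.

The face map $d_i$ omits $\mathbf k_i$, by composing embeddings or, when $i=p$, by pushing $\xi$ forward. We put $D_\Sigma(F;P)_\bullet=D(F)_\bullet$ and $D^2_\Sigma(\mathbb R^\infty;P)_\bullet=D(\mathbb R^\infty)_\bullet$.

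In [B], a simplex is written as the tuple of nested systems of oriented discs $e,\ eu_1,\ \dots,\ eu_1\cdots u_p$. The space of simplices is identified in [B, Section 4.3] with a space of outermost discs labelled by their contents. Iterating that description gives the quotient topology above, which we take as the definition.

The group $G$ acts on $D(F)_\bullet$ by composition with $e$. The map in Theorem A(a) pushes $\xi$ forward to $F$. The decoupling map is
$$[f,(e,u_1,\dots,u_p;\xi)]\longmapsto\big([f],(fe,u_1,\dots,u_p;\xi)\big).\tag{4.2}$$

**Definition 4.2.** Let $Q_p(M)_n$ be defined in the same way as $D(M)_p$, with an unlabelled configuration $x\in K(\mathbf k_p)_n$ in place of $\xi$. Inserting clusters into $x$ makes $Q_\bullet(M)$ a semi-simplicial right $\mathcal F$-module. Its realisation is the module $Q(M)$ with
$$Q(M)_n=|Q_\bullet(M)_n|.$$

Pushing $x$ forward to $F$, and the formula (4.2), define module maps
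$$\pi\colon Q(F)\to K(F),\qquad\delta\colon Q(F)/\!\!/G\to BG\times Q(\mathbb R^\infty).$$

**Lemma 4.3.** *These four modules are cellular. The map $\pi\otimes P$ is the forgetful map $|D(F)_\bullet|\to C_\Sigma(F;P)$, and $\delta\otimes P$ is the decoupling map.*

*Proof.* Both $Q_p(M)\otimes P$ and $D(M)_p$ are quotients of the space of chains (4.1) equipped with a point of $\coprod_nK(\mathbf k_p)_n\times_{\Sigma_n}P^n$. In both cases the relations are (3.2), reparametrisation, and discarding empty discs. So these spaces agree. Since $-\otimes P$ is a colimit construction, it commutes with realisation, products with a fixed space and Borel constructions. This identifies the two maps.

For condition (1) of Definition 3.1, push the particles forward to $\mathbb R^\infty$. This maps $Q(\mathbb R^\infty)_n$ equivariantly to the Fulton–MacPherson space of $n$ particles in $\mathbb R^\infty$, each with a $2$-frame, which is a principal $\Gamma_n$-space. Each of the other modules maps to $Q(\mathbb R^\infty)$ or to $K(F)$, so (1) holds for all four.

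For conditions (2) and (3), discard all empty discs. This is continuous, because the distribution of the $n$ particles among the discs is locally constant. Call $x\in K(\mathbf k)_n$ *normalised* if

- every disc is occupied;
- the discs are numbered in the order of their first particles;
- each of these first particles has the standard frame.

Let $N_{k,n}$ be the space of normalised configurations. The configurations occupying every disc form a union of components of $K(\mathbf k)_n$, and the action identifies this union with $\Gamma_k\times N_{k,n}$. Consequently
$$Q_p(M)_n\cong\coprod_k\Phi_{p,k}\times N_{k,n}.\tag{4.3}$$
Here $\Phi_{p,k}$ is the space of chains (4.1) with $k_p=k$ and every $u_i$ surjective on components, modulo $\Gamma_{k_0}\times\dots\times\Gamma_{k_{p-1}}$.

The maps $\iota_\lambda$ preserve and reflect being normalised, so they act only on the second factor of (4.3). Thus $Q_p(M)$ inherits (2) and (3) from the modules $K(\mathbf k)$. These conditions pass to $Q(M)$, because semi-simplicial realisation preserves cofibrations and closed embeddings, and the face maps preserve the decomposition in (3). Finally, they pass to bundles over $BG$, by local triviality and Dold's theorem. ∎

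### 4.2. The decoupling theorem

By Proposition 3.2 and Lemma 4.3, it remains to understand $\pi$ and $\delta$ for a fixed number of particles. Define
$$v\colon\mathrm{Emb}(\mathbf n,M)\longrightarrow Q(M)_n$$
by sending $e$ to the vertex $(e;J(\mathrm{id}_{\mathbf n}))$. This vertex has one particle at the centre of each disc. For $M=F$, the map $v$ is $G$-equivariant.

**Lemma 4.4.** *The map $v$ is a weak equivalence.*

*Proof.* We thicken the particles to discs. Let $E_p$ be the space of chains
$$M\xleftarrow{\ e\ }\mathbf k_0\xleftarrow{\ u_1\ }\cdots\xleftarrow{\ u_p\ }\mathbf k_p\xleftarrow{\ u\ }\mathbf n$$
in which $u_1,\dots,u_p,u$ are surjective on components, modulo $\Gamma_{k_0}\times\dots\times\Gamma_{k_p}$. The face map $d_i$ omits $\mathbf k_i$. Replacing $u$ by $J(u)$ gives a semi-simplicial map $E_\bullet\to Q_\bullet(M)_n$. In terms of (4.3), it is
$$\coprod_k\Phi_{p,k}\times J^{-1}(N_{k,n})\longrightarrow\coprod_k\Phi_{p,k}\times N_{k,n}.$$
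The map $J^{-1}(N_{k,n})\to N_{k,n}$ is a weak equivalence, since its product with $\Gamma_k$ is the restriction of (3.1) to a union of components. Semi-simplicial realisation preserves levelwise weak equivalences, so $|E_\bullet|\to Q(M)_n$ is a weak equivalence.

The map $v$ lifts to $\tilde v\colon\mathrm{Emb}(\mathbf n,M)\to|E_\bullet|$, given by $e\mapsto(e;\mathrm{id}_{\mathbf n})$. Composing a whole chain gives a map $c\colon|E_\bullet|\to\mathrm{Emb}(\mathbf n,M)$ with $c\tilde v=\mathrm{id}$. For $t\in\Delta^p$ and $s\in[0,1]$, the formula
$$\big[(e,u_1,\dots,u_p;u),\,t\big]\longmapsto\big[(e,u_1,\dots,u_p,u;\mathrm{id}_{\mathbf n}),\,((1-s)t,s)\big]$$
respects the face identifications. It is the identity at $s=0$ and $\tilde vc$ at $s=1$. Hence $\tilde v$ is a homotopy equivalence. ∎

*Proof of Theorem A.* For (a), observe that $\pi_n\circ v=J$. By (3.1) and Lemma 4.4, each $\pi_n$ is a weak equivalence. By Proposition 3.2 and Lemma 4.3, so is the $G$-map $|D(F)_\bullet|\to C_\Sigma(F;P)$, and hence so is the induced map of Borel constructions.

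For (b), consider the commutative square
$$\begin{array}{ccc}
\mathrm{Emb}(\mathbf n,F)/\!\!/G&\longrightarrow&BG\times\mathrm{Emb}(\mathbf n,\mathbb R^\infty)\\[2pt]
{\scriptstyle v/\!\!/G}\big\downarrow&&\big\downarrow{\scriptstyle\mathrm{id}\times v}\\[2pt]
Q(F)_n/\!\!/G&\xrightarrow{\ \delta_n\ }&BG\times Q(\mathbb R^\infty)_n.
\end{array}$$
The vertical maps are weak equivalences by Lemma 4.4. By Corollary 2.3, the top map is homologically $m$-connected for $m=\lfloor2g/3\rfloor+1$. So every $\delta_n$ is homologically $m$-connected. By Proposition 3.2 and Lemma 4.3, the same holds for the decoupling map $\delta\otimes P$, which is statement (b). ∎
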